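# A Global Atlas of the Separable Charts on the de Sitter Spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study all real orthogonal charts of de Sitter spacetime in which the Klein–Gordon equation separates. Their local form is known, and they have been listed in dimensions two and three. In every dimension we determine their ranges, their number and the causal structure of the regions they cover. Every such region is globally hyperbolic. An integer $\nu\in\{0,1,2\}$, read off from the ranges, decides two further properties: the region is causally convex exactly when $\nu\le1$, and its time slices are all Cauchy surfaces exactly when $\nu=0$. In four dimensions there are 355 types of chart, of which 151, 173 and 31 have $\nu=0$, $1$ and $2$.

**List of Tables**

1. Overview of the separable charts on $dS_4$
2. The general separable chart
3. Regions covered by the charts with $\nu=0$
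4. Three charts with colliding coordinates

## 1 Introduction

This work aims to give an atlas of de Sitter spacetime that is provably complete within a natural class of charts, and to describe the region belonging to each entry. Pascu [1], following reviews such as that of Eriksen and Grøn [2], tabulated the charts in use. The FLRW, static, Kantowski–Sachs and Bianchi III families tabulated there are *separable*: they have real orthogonal coordinates in which the geodesic Hamilton–Jacobi equation separates. In constant curvature this is equivalent to separation of the Klein–Gordon equation.

The local classification of separable charts is due to Kalnins, Miller and Reid [3], Rajaratnam and McLenaghan [4], and Bolsinov, Konyaev and Matveev [5]. We use it as an input. The real charts were listed for $dS_2$ in [6] and for $dS_3$ by Valero and McLenaghan [7], who note that their procedure extends to higher dimensions. The closest global work is by Hinterleitner [8], who constructed coordinate domains in flat $2+1$ dimensions and found their horizons to be tangent surfaces of null curves. Related surfaces appear in [9], and the local singularities in two dimensions are classified in [10]. To our knowledge, the enumeration for $d\ge4$ and the causal classification below are new.

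We set the Hubble constant to one and write
$$dS_d=\{Z\in\mathbb R^{1,d}:\langle Z,Z\rangle=1\},\qquad d\ge2,$$
with signature $(-,+,\dots,+)$, opposite to that of [1]. Charts have connected domains. Two charts are identified if they differ by an isometry, by a permutation of the coordinates, or by reparametrising each coordinate separately.

The region covered by a chart should include harmless singularities such as polar axes. We make this precise with Killing tensors. By the theorems of Stäckel and Eisenhart (see [6, §2]), the Killing tensors that are diagonal in a separable chart form a $d$-dimensional space $\mathcal K$, with a basis that is pointwise independent on the chart. They are quadratic in the Killing vectors [11], so they extend to all of $dS_d$. By analyticity they commute everywhere as operators. Put
$$\Omega=\{Z:\text{some }K\in\mathcal K\text{ has at }Z\text{ a timelike eigenvector with a simple eigenvalue}\}.$$

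The **patch** $\mathcal P$ of the chart is the component of this open set that contains the chart. It contains every separable extension of the chart. The timelike eigendirection continues the time lines analytically to $\mathcal P$. The maximal connected hypersurfaces orthogonal to it are the **time slices**.

An open set is **causally convex** if it contains every causal curve of $dS_d$ whose endpoints lie in it. It suffices to test timelike curves, since the endpoints can be moved slightly apart.

The index $\nu$ is defined in Section 2. It counts the spatial coordinates whose value the time coordinate can reach.

**Theorem.**

**(a)** *Every separable chart on $dS_d$ agrees on an open set with a chart of Table 2 having one of the ranges of Lemma 1. The types of chart are counted by (7.1).*

**(b)** *Every patch is globally hyperbolic.*

**(c)** *A patch is causally convex if and only if $\nu\le1$.*

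**(d)** *All time slices are Cauchy surfaces of the patch if and only if $\nu=0$. The patches with $\nu=0$ are those of Table 3.*

**Table 1: Overview of the separable charts on $dS_4$**

| family (Section 2) | $\nu=0$ | $\nu=1$ | $\nu=2$ | total |
|---|---|---|---|---|
| base time, case I | 72 | 54 | 7 | 133 |
| base time, case II | 22 | 48 | 12 | 82 |
| base time, case III | 0 | 11 | 5 | 16 |
| base time, case IV | 0 | 5 | 2 | 7 |
| fibre time | 57 | 55 | 5 | 117 |
| **all** | **151** | **173** | **31** | **355** |
| globally hyperbolic | yes | yes | yes | |
| causally convex | yes | yes | no | |
| all time slices Cauchy | yes | no | no | |

The separable families of [1] all have $\nu=0$. Non-orthogonal charts, such as those of Painlevé or Eddington–Finkelstein type, are not treated here.

Section 2 gives the ranges and computes $\Omega$. Sections 3–6 prove (b)–(d), and Section 7 does the counting.

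## 2 Separable charts

### 2.1 Embedding and line element

Let $A$ be a self-adjoint operator on $\mathbb R^{1,d}$ that is not a multiple of the identity. There is an invariant orthogonal splitting
$$\mathbb R^{1,d}=G\oplus V_1\oplus\dots\oplus V_m,\qquad Z=Z_G+Z_1+\dots+Z_m.$$
The $V_j$ are spacelike eigenspaces with distinct eigenvalues $e_j$. The subspace $G$ contains a timelike vector, and $A|_G$ has one of four forms, with $e\ne e_j$ [12, pp. 260–262]:

- **I.** $A=e$.
- **II.** $A=e+\varepsilon\ell\langle\ell,\cdot\rangle$ on $G=\mathrm{span}(\ell,\ell')\oplus W$, with $\varepsilon=\pm1$.
- **III.** $A=e+\ell\langle y,\cdot\rangle+y\langle\ell,\cdot\rangle$ on $G=\mathrm{span}(\ell,\ell')\oplus\mathbb Ry\oplus W$.
- **IV.** $\dim G=2$ and $Ab=eb$, with $e$ non-real and $b$ complex, $\langle b,b\rangle=1$.

Here $\ell,\ell'$ are null, $\ell$ is past directed, and $\langle\ell,\ell'\rangle=\langle y,y\rangle=1$. We write $\rho=\langle\ell,Z\rangle$ and $Y=\langle y,Z\rangle$.

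Let $B$ be the minimal polynomial of $A$, of degree $n+1$. Define
$$f(z)=\langle Z,(z-A)^{-1}Z\rangle=\frac{p(z)}{B(z)},\qquad p(z)=\prod_{i=1}^n(z-u_i).\tag{2.1}$$
Let $c_j$ be the residue of $p/B$ at $e_j$. Let $c,c',c''$ be its coefficients of $(z-e)^{-1},(z-e)^{-2},(z-e)^{-3}$. Comparing partial fractions expresses $Z$ through the *base coordinates* $u_i$ and the points of certain *fibres*.

**Table 2: The general separable chart**

| component | def. | fibre | term in $ds^2$ |
|---|---|---|---|
| base | roots $u_i$ of $p$ | | $-\frac14\sum_i\frac{p'(u_i)}{B(u_i)}du_i^2$ |
| $Z_j$ | $\sqrt{c_j}\,\vartheta_j$ | unit sphere of $V_j$ | $c_j\,d\vartheta_j^2$ |
| $Z_G$, I | $\sqrt{\lvert c\rvert}\,\vartheta_0$ | $\langle\vartheta_0,\vartheta_0\rangle=\operatorname{sign}c$ in $G$ | $\lvert c\rvert\,d\vartheta_0^2$ |
| $Z_G$, II | $\rho(\ell'+x)+\sigma\ell$, with $\varepsilon\rho^2=c'$ | $x\in W$ | $\rho^2dx^2$ |
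| $Z_G$, III | $\rho(\ell'+x)+Yy+\sigma\ell$, with $\rho^2=c''$, $2\rho Y=c'$ | $x\in W$ | $\rho^2dx^2$ |
| $Z_G$, IV | $2\operatorname{Re}(\sqrt c\,b)$ | none | |

The coefficient $\sigma$ is fixed by $\langle Z_G,Z_G\rangle=c$. Each fibre carries a separable chart of its own.

Let $L$ be the operator on the tangent space $Z^\perp$ obtained by applying $A$ and projecting orthogonally. We quote the following result.

**Local classification** ([3, 4], [5, Theorems 1.1 and 1.2]; for this ambient form see [7, §§2–3]). *The charts of Table 2 are separable, and every separable chart agrees with one of them on an open set. In these charts $L$ is diagonal, with $L\partial_{u_i}=u_i\partial_{u_i}$. The chart determines $A$ and the fibre charts, up to isometry and invertible affine changes $A\mapsto\alpha A+\beta$.*

Call $Z$ **generic** if the roots of $p$ are simple and none is a root of $B$. The non-generic points form a proper algebraic subset of $dS_d$.

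### 2.2 Ranges of coordinates

Write the $u_i$ and the real roots of $B$, with multiplicity, in increasing order. We call this list the **word** of the chart. Its length is $2n+1$ in cases I–III and $2n-1$ in case IV.

**Lemma 1.** *The words that occur are exactly the following.*

- ***Fibre time.*** *We are in case I with $\dim G\ge2$. The roots of $B$ fill the odd places and the $u_i$ fill the even places. The time coordinate belongs to the de Sitter fibre $dS(G)$.*
- ***Base time.*** *One base coordinate, the time $\tau$, is in an odd place, and the others are in even places. All $e_j$ are in odd places. In cases I–III the remaining even place holds a copy $e^*$ of $e$. In case II this is the first copy if $\varepsilon=1$ and the second if $\varepsilon=-1$. In case III it is the middle copy.*

*The base coordinates range over all values that respect the word.*

*Proof.* The sign of $p'(u_i)/B(u_i)$ is $(-1)^k$, where $k$ is the number of letters to the right of $u_i$. The word has odd length, so $u_i$ is spatial exactly when its place is even.

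In the same way, the leading coefficient of $p/B$ at a real pole is positive exactly when the last copy of that pole is in an odd place. The embedding is real exactly when all $c_j>0$, together with $\varepsilon c'>0$ in case II, $c''>0$ in case III, and $c<0$ in case I with $\dim G=1$.

If a fibre is Lorentzian, all $u_i$ must be spatial. Otherwise exactly one is timelike. These conditions give the stated words.

Conversely, all the signs depend only on the word, so the embedding is real and nondegenerate on the whole range. It is injective because $Z$ determines $p$ and the fibre points. ∎

For a chart with base time, **$\nu$ is the number of neighbours of $\tau$ in the word that are spatial coordinates**. For a chart with fibre time, $\nu$ is that of the chart on $dS(G)$, with $\nu=0$ on $dS_1$.

A word with base time is determined by $A$ and the gap between roots of $B$ that contains $\tau$. Indeed, list $\tau$ and the real roots of $B$ in order. Two consecutive letters of this list enclose exactly one spatial coordinate, unless one of them is $e^*$, in which case they enclose none.

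### 2.3 Killing tensors

For large real $z$ put $R=(z-A)^{-1}$, and consider the classical tensors
$$K_z(\xi,\xi)=\langle Z,RZ\rangle\langle\xi,R\xi\rangle-\langle Z,R\xi\rangle^2 .$$
They depend only on $Z\wedge\xi$, which is constant along geodesics, so they are Killing tensors. Block inversion of $z-A$ on $\mathbb RZ\oplus Z^\perp$ gives
$$K_z=f(z)(z-L)^{-1},\qquad \det(z-L)=p(z)\,\frac{\det(z-A)}{B(z)}.\tag{2.2}$$
The eigenvalues $f(z)/(z-u_i)$ are independent functions of $z$. Hence the restrictions of the $K_z$ to the base span $n$ dimensions.

Each Killing vector of a fibre extends to $dS_d$ as $Z\mapsto XZ$. Here $X$ belongs to $\mathfrak{so}(V_j)$, to $\mathfrak{so}(G)$ in case I, or to $\mathfrak{so}(W)\oplus(\ell\wedge W)$ in cases II and III. If $\lambda$ is the eigenvalue belonging to the fibre, then
$$(A-\lambda)X=X(A-\lambda)=0.\tag{2.3}$$
The diagonal Killing tensors of the fibres are quadratic in these vectors. They supply $d-n$ further dimensions, so together with the $K_z$ they span $\mathcal K$.

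Let $\Omega_0$ be the open set where $L$ has a timelike eigenvector whose eigenvalue is simple and is a root of $p$. Let $\mathcal N=\{\langle Z_G,Z_G\rangle>0\}$ in case I, and let $\mathcal N$ be empty otherwise.

**Lemma 2.** *We have $\Omega\setminus\mathcal N=\Omega_0$. For a chart with fibre time, a point of $\mathcal N$ lies in $\Omega$ exactly when $\vartheta_0$ lies in the corresponding set $\Omega'$ of the chart on $dS(G)$.*

*Proof.* First let $Z\in\mathcal N$. Then $p(e)\neq0$, and the eigenspace of $L$ containing timelike vectors is $T=G\cap Z^\perp$, with eigenvalue $e$. Thus $Z\notin\Omega_0$.

On $T$, each $K\in\mathcal K$ is a scalar plus a tensor of the fibre $dS(G)$. An eigenvector of $K$ with a simple eigenvalue is also an eigenvector of $L$, since the two commute. If it is timelike, it lies in $T$. So $Z\in\Omega$ implies $\vartheta_0\in\Omega'$. For the converse, add a large multiple of some $K_z$ to the fibre tensor. This separates its eigenvalues on $T$ from those on $T^\perp$.

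By (2.2), $\Omega_0\subset\Omega$. Now let $Z\in\Omega\setminus\mathcal N$, with timelike eigenvector $v$. Then $Lv=\tau v$ for some $\tau$. Put $T=\ker(L-\tau)$, so that $(A-\tau)T\subset\mathbb RZ$.

We claim that every fibre Killing vector $XZ$ is orthogonal to $T$. By (2.3) it lies in $\ker(L-\lambda)$, so only $\lambda=\tau$ needs attention.

- If $(A-\tau)T\ne0$, then $Z$ is in the image of $A-\tau$, and $XZ=0$.
- If $(A-\tau)T=0$, then $v$ is a timelike eigenvector of $A$. So we are in case I with $\tau=e$ and $Z_G\perp v$. Since $Z\notin\mathcal N$, this forces $Z_G=0$, and again $XZ=0$.

Thus all of $\mathcal K$ acts on $T$ by scalars, which implies $\dim T=1$.

Suppose $\tau$ were not a root of $p$. By (2.2), $\ker(A-\tau)$ would have dimension at least two. It would meet $Z^\perp$ nontrivially, and so contain $v$. As above, $Z_G=0$ and $G=\ker(A-\tau)\subset T$, contradicting $\dim T=1$. Hence $Z\in\Omega_0$. ∎

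## 3 Charts with base time

In Sections 3–5 the chart has base time. By Lemma 2 its patch $\mathcal P$ is a component of $\Omega_0$. On $\mathcal P$ the function $\tau$ is analytic, and all roots of $p$ are real because the orthogonal complement of a timelike eigenvector is Euclidean. Define
$$M=\begin{cases}\{Z_G\text{ future timelike}\}&\text{in case I with }\dim G\ge2,\\ \{\rho>0\}&\text{in cases II and III},\\ dS_d&\text{otherwise.}\end{cases}$$
Along a future timelike curve, $Z_G$ has future timelike velocity and $\rho$ increases. Hence $M$ is causally convex.

In case I we take the $Z^0$ axis in $G$. When $\dim G=1$, we call $\{Z^0=0\}$ the **mirror**. In all other cases the mirror is empty.

**Lemma 3.** *After applying $Z\mapsto-Z$ if necessary, the following hold.*

1. *$\mathcal P\subset M$. On $\mathcal P$, $\tau$ is not a root of $B$, except on the mirror, where $\tau=e$.*
2. *All generic points of $\mathcal P$ have the same word.*
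3. *Off the mirror, $d\tau$ is timelike. If $\dim G=1$, then $|\tau-e|$ increases along timelike curves as they move away from the mirror.*
4. *At each point of $\partial\mathcal P\cap M$, $\tau$ equals one of its spatial neighbours.*

*Proof.* (1) If $p(e_j)=0$, then $Z_j=0$, so $V_j$ consists of spacelike eigenvectors of $L$. Since $\tau$ is simple, $\tau\ne e_j$.

Suppose $p(e)=0$ in case II or III, or in case I with $\dim G\ge2$. Then $\rho=0$, or $Z_G$ is null or zero. In each case $Z^\perp$ contains a null eigenvector of $A$, and hence of $L$. A null vector is not orthogonal to the timelike eigenvector, so its eigenvalue is $\tau$. This contradicts simplicity.

Since $\mathcal P$ is connected and misses $\mathcal N$, it lies in $M$ or in $-M$. If $\dim G=1$, then $p(e)=0$ means $Z^0=0$, and there $G$ is the timelike eigenline.

(2) Every generic point of $\mathcal P$ is given by Table 2 with Riemannian fibres. Its word is therefore determined by the gap containing $\tau$. By (1), this gap is locally constant off the mirror. It does not change across the mirror, because $\tau$ is invariant under $Z^0\mapsto-Z^0$.

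(3) Let $v$ be the future unit eigenvector, and write $Av=\tau v+\mu Z$. Differentiating $\tau=-\langle Av,v\rangle$ and $\langle v,Z\rangle=0$ gives
$$d\tau(\xi)=2\mu\langle v,\xi\rangle .$$
If $\mu=0$, then $\tau$ is a root of $B$, so the point is on the mirror. If $\dim G=1$, then $(e-\tau)v^0=\mu Z^0$. Off the mirror this gives
$$d\big((\tau-e)^2\big)(\xi)=-4(\tau-e)^2\,v^0\langle v,\xi\rangle/Z^0,$$
which has the sign of $Z^0$ for future timelike $\xi$.

(4) The ordered roots extend continuously to $\overline{\mathcal P}$ and obey the weak inequalities of the word. Let $Z\in\overline{\mathcal P}\cap M$, and suppose that $\tau$ differs there from its spatial neighbours. Its only other possible neighbour is $e^*$.

If $\tau$ differs from all its neighbours, it differs from all other letters. It is then a simple eigenvalue of $L$ by (2.2). Otherwise $\tau=e$, which in $M$ forces $\dim G=1$. The letter beyond $e^*$ is then some $e_j\ne e$, and (2.2) again shows that $\tau$ is simple.

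The eigenline of a simple eigenvalue of a self-adjoint operator is not null. Here it is a limit of timelike lines, so it is timelike. Thus $Z\in\Omega_0$, and therefore $Z\in\mathcal P$. ∎

## 4 Charts with Cauchy slices

Let $\nu=0$. Then $\tau$ stands at an end of the word, next to $e^*$. Replacing $A$ by $-A$ if necessary, the word begins $\tau\,e^*$. So we are in case I, or in case II with $\varepsilon=1$, and all $e_j>e$.

By Lemma 3(4), $\mathcal P$ is a component of $M$. It is therefore causally convex in the globally hyperbolic spacetime $dS_d$, and so is itself globally hyperbolic. It remains to show that each inextendible timelike curve of $\mathcal P$ meets each time slice once.

**Case I.** The residue at $e$ gives
$$-\langle Z_G,Z_G\rangle=(e-\tau)\,\frac{\prod_{u_i\text{ spatial}}(u_i-e)}{\prod_j(e_j-e)} .$$
The spatial $u_i$ lie between the least and the greatest $e_j$. So the fraction is bounded above and below by positive constants.

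If $\dim G=1$, then $\mathcal P=dS_d$, and $Z^0$ runs over $\mathbb R$ along the curve. By Lemma 3(3), the curve crosses the mirror once and takes each value $\tau<e$ once on each side of it.

If $\dim G\ge2$, the curve cannot leave $M$ towards the future, so $Z^0\to\infty$. Write $Z_G=Z_G(0)+\Delta$, with $\Delta$ future timelike. Then
$$-\langle Z_G,Z_G\rangle\ge-2\langle Z_G(0),\Delta\rangle\to\infty .$$
Towards the past, $Z^0$ stays positive. The curve therefore has an endpoint on $\partial M$, where $\langle Z_G,Z_G\rangle=0$. Thus $\tau$ runs monotonically over all of $(-\infty,e)$.

**Case II.** Use the flat chart on $M$, with $\eta=-1/\rho$, $X_j=Z_j/\rho$ and $X=(x,X_1,\dots,X_m)$. Its metric is $\eta^{-2}(-d\eta^2+dX^2)$, with $\eta<0$. From $\langle Z,Z\rangle=1$ we get
$$(z-e)f(z)=1+\frac{\rho^2}{z-e}+\sum_j\frac{e_j-e}{z-e_j}|Z_j|^2 .$$
The slice $f(\tau)=0$ is therefore the graph
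$$\eta=-\Big(\frac1{e-\tau}+\sum_j\frac{e_j-e}{e_j-\tau}|X_j|^2\Big)^{1/2}.$$
This graph is defined for all $X$, lies in $\eta<0$, and has Lipschitz constant less than one. Along an inextendible timelike curve, $\eta$ runs over $(-\infty,0)$ and $|dX/d\eta|<1$. So the curve crosses the graph exactly once. ∎

Table 3 lists the resulting regions, including those obtained from fibre time in Section 6. In it, $U\subset\mathbb R^{1,d}$ is a Lorentzian subspace and $Z_U$ is the projection of $Z$ to $U$. Base time corresponds to $U=\mathbb R^{1,d}$.

**Table 3: Regions covered by the charts with $\nu=0$**

| cover: a component of $\langle Z_U,Z_U\rangle>0$ with | dimensions | entries for $d=4$ | examples in [1] |
|---|---|---|---|
| no further condition | $\dim U\ge2$ | 4 | static ($\dim U=2$), closed FLRW ($\dim U=5$) |
| $\langle\ell,Z\rangle>0$, with $\ell\in U$ null | $\dim U\ge3$ | 3 | flat FLRW ($\dim U=5$) |
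| $Z_G$ future timelike, with $G\subset U$ | $2\le\dim G<\dim U$ | 6 | Kantowski–Sachs, Bianchi III, open FLRW ($\dim U=5$; $\dim G=2,3,4$) |

## 5 Charts with colliding coordinates

Now let $\nu\ge1$. The main tool is a function that measures the distance to a collision and is monotone along all timelike curves.

**Lemma 4.** *For each spatial neighbour $u$ of $\tau$ there is a continuous function $F\ge0$ on $\overline{\mathcal P}\cap M$ that vanishes exactly where $\tau=u$. Along timelike curves in $\mathcal P$ off the mirror, $F$ is non-increasing in the direction in which $\tau$ moves towards the side of $u$.*

*Proof.* Replacing $A$ by $-A$ if necessary, assume $\tau<u$. Write $B=B_-B_+$, where $B_+$ collects the real roots to the right of $u$ in the word. Put
$$F=\int_\tau^u\frac{dz}{\sqrt{|B_-(z)|}} .\tag{5.1}$$
The integrand can be singular only at the left end of the gap containing $\tau$ and $u$. In $M$, $p$ does not vanish at a multiple root of $B$. So $\tau$ can reach that end only if it is a simple root, and then the singularity is integrable. Hence $F$ is continuous, with the stated zeros.

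Write $p=(z-\tau)(z-u)q(z)$ and $\phi=|B_+/q|$. At a generic point, the line element gives
$$\langle\nabla F,\nabla F\rangle=\frac4{u-\tau}\big(\phi(u)-\phi(\tau)\big).\tag{5.2}$$

We claim that $\phi$ decreases on $[\tau,u]$. Each root $u'$ of $q$ to the right of $u$ is in an even place. It is therefore immediately preceded by a root $e'$ of $B_+$. Pairing these letters writes $\phi$ as a product of factors of the forms
$$\frac{e'-z}{u'-z}\quad(u<e'<u'),\qquad e'-z\quad(u<e'),\qquad\frac1{z-u''}\quad(u''<\tau).$$
Each factor is positive and decreasing on $[\tau,u]$, which proves the claim.

By (5.2), $\nabla F$ is timelike. Since $\partial_\tau F<0$, we have $dF<0$ on the timelike cone where $d\tau>0$.

To include non-generic points, approximate a timelike arc by a broken timelike geodesic with generic vertices. Each segment is analytic, so it has only finitely many non-generic points. Thus $F$ is monotone along it, and continuity of $F$ finishes the proof. ∎

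### 5.1 One spatial neighbour

Let $\nu=1$, and let $\gamma$ be a timelike curve of $dS_d$ with endpoints in $\mathcal P$. It lies in $M$.

Suppose first that $\mathcal P$ misses the mirror. By Lemmas 3(3) and 4, $F$ is non-decreasing in one fixed time direction throughout $\mathcal P$. Follow $\gamma$ in that direction. Up to a first exit point, $F$ stays at least as large as its positive initial value. At an exit point it would vanish, by Lemma 3(4). So there is no exit point.

Suppose next that $\mathcal P$ meets the mirror. There $\tau=e$ is a simple root of $p$, so the neighbours of $\tau$ are $e^*$ and $u$. By Lemmas 3(3) and 4, $F$ is non-decreasing towards the mirror from both sides. If the endpoints of $\gamma$ are on opposite sides, apply the preceding argument from each endpoint up to the mirror. Otherwise apply it from the endpoint with the larger $|Z^0|$.

In both cases $\gamma\subset\mathcal P$. Thus $\mathcal P$ is causally convex, and hence globally hyperbolic. ∎

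### 5.2 Two spatial neighbours

Let $\nu=2$, with $u_-<\tau<u_+$. Then $\mathcal P$ misses the mirror, and Lemma 4 gives two functions $F_\pm$.

**The patch is globally hyperbolic.** Given $P_1,P_2\in\mathcal P$, choose $P_1'\in\mathcal P$ slightly to the past of $P_1$ and $P_2'\in\mathcal P$ slightly to the future of $P_2$. Every point of the intrinsic diamond $J^+_{\mathcal P}(P_1)\cap J^-_{\mathcal P}(P_2)$ lies on a timelike curve in $\mathcal P$ from $P_1'$ to $P_2'$.

Both $F_\pm$ are monotone on such a curve. They are therefore bounded below by the least of their four endpoint values, $\delta>0$. So the intrinsic diamond lies in
$$J^+(P_1')\cap J^-(P_2')\cap\overline{\mathcal P}\cap\{F_+\ge\delta,\ F_-\ge\delta\}.$$
The diamond of $dS_d$ appearing here is compact and lies in $M$. The displayed set is therefore compact, and by Lemma 3(4) it lies in $\mathcal P$.

The patch inherits strong causality from $dS_d$. A strongly causal spacetime whose causal diamonds have compact closure is globally hyperbolic [13, Ch. 4]. ∎

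**The patch is not causally convex.** We use a de Sitter counterpart of the null curves in [8]. Set $u_-=\tau=u_+=s$, with $s$ inside their common gap, and fix all other coordinates. Then $p=(z-s)^3r(z)$ with $r$ fixed.

The embedding is analytic in the coefficients of $p$ as long as $p$ and $B$ have no common root. We therefore obtain an analytic curve $\gamma(s)$ in $\overline{\mathcal P}$. It is disjoint from $\mathcal P$, because $\tau$ is not simple on it.

The base metric can be written as
$$-\frac1{8\pi i}\oint\frac{(dp)^2}{pB}\,dz,$$
where $dp$ is the variation of the coefficients of $p$, and the contour encloses the roots of $p$ but none of $B$. By continuity this also holds at multiple roots. Along $\gamma$ the function $(\partial_sp)^2/p=9(z-s)r$ has no pole. Hence $\gamma$ is null, and it is regular because $\partial_sp\ne0$.

No arc of $\gamma$ lies on a null geodesic. Null geodesics of $dS_d$ are straight lines, and along a line $p$ is quadratic in the affine parameter. Its values there span at most three dimensions. The polynomials $(z-s)^3r$, for $s$ in any interval, span four.

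The endpoints of a causal curve that is not a null pregeodesic are timelike related [12, Proposition 10.46]. Thus, for suitably ordered parameters,
$$\gamma(s_0)\ll\gamma(s_1)\ll\gamma(s_2).$$
These relations persist when the outer two points are moved slightly into $\mathcal P$. This gives a timelike curve with endpoints in $\mathcal P$ that passes through $\gamma(s_1)\notin\mathcal P$. ∎

### 5.3 Time slices

Let $\nu\ge1$, say with a neighbour $u>\tau$, and let $\tau_0$ lie in their common open gap. Choose a point of the chart with $u<\tau_0$. The maximal time line through it is inextendible in $\mathcal P$.

Along this line the polynomial $p/(z-\tau)$ varies analytically and is initially constant, so it is constant. Since $\tau$ stays simple, $\tau<u<\tau_0$ on the whole line. Hence no slice $\tau=\tau_0$ is a Cauchy surface. ∎

Table 4 gives examples on $dS_4$, from case III with $B=z^3(z+1)$. We put $a_i=-u_i$ and $w^2=\prod_i(1-a_i)$, and write $\sigma_k$ for the elementary symmetric functions of the $a_i$. The three charts share the embedding
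$$Z^0+Z^4=\sqrt{\sigma_3},\qquad Z^1+iZ^2=we^{i\varphi},\qquad Z^3=\frac{\sigma_2-\sigma_3}{2\sqrt{\sigma_3}},\qquad Z^4-Z^0=\frac{1-w^2-(Z^3)^2}{\sqrt{\sigma_3}},$$
and the line element
$$ds^2=\sum_{i=1}^3\frac{\prod_{k\ne i}(a_i-a_k)}{4a_i^3(1-a_i)}\,da_i^2+w^2d\varphi^2 .$$

**Table 4: Three charts with colliding coordinates**

| ranges of coordinates | time | $\nu$ | cover |
|---|---|---|---|
| $a_1<a_2<0<a_3<1$ | $a_1$ | 1 | causally convex |
| $0<a_1<a_2<a_3<1$ | $a_2$ | 2 | globally hyperbolic, not causally convex |
| $0<a_1<1<a_2<a_3$ | $a_3$ | 1 | causally convex |

## 6 Charts with fibre time

A point of $\mathcal N$ has the form $Z=w+\sqrt{1-|w|^2}\,\vartheta_0$, with $w$ in the open unit ball $\mathbb B$ of $G^\perp$. In these variables
$$ds^2=(1-|w|^2)\,(h+d\vartheta_0^2),$$
where $h$ is the complete hyperbolic metric on $\mathbb B$. By Lemma 2, $\mathcal P=\mathbb B\times\mathcal P'$, where $\mathcal P'$ is the patch of the chart on $dS(G)$. The time slices are the sets $\mathbb B\times\Sigma$, with $\Sigma$ a time slice of $\mathcal P'$.

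A timelike curve projects to a timelike curve of $dS(G)$, and its $h$-length is at most the proper time of the projection. Since $h$ is complete, inextendible timelike curves of $\mathcal P$ project to inextendible ones of $\mathcal P'$. Conversely, curves of $\mathcal P'$ lift at constant $w$. So for any hypersurface $\Sigma$, the set $\mathbb B\times\Sigma$ is a Cauchy surface exactly when $\Sigma$ is. In particular, global hyperbolicity passes from $\mathcal P'$ to $\mathcal P$.

The set $\mathcal N$ is causally convex. Indeed, along a future timelike curve $Z_G$ can neither leave the closed future cone of $G$ nor enter the closed past cone. Projection then shows that $\mathcal P$ is causally convex if $\mathcal P'$ is. Curves with $w=0$ give the converse.

On $dS_1$ a patch is a whole branch and the time slices are points, so all three properties hold. Induction on the dimension, together with Sections 4 and 5, now proves (b)–(d).

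Finally, if $U\subset G$ is Lorentzian, then $\langle Z_U,Z_U\rangle>0$ implies $\langle Z_G,Z_G\rangle>0$. For nested de Sitter fibres, only the innermost of these conditions therefore remains. This gives Table 3. ∎

## 7 Number of charts

The **type** of a chart forgets the numerical values of the eigenvalues. It keeps the case, the word, and the dimensions and types of the fibre charts. A word is identified with its reverse, which corresponds to $A\mapsto-A$. By the uniqueness in the local classification, different types are inequivalent.

Let $S,H,E$ count the types on $\mathbb S^{k-1},\mathbb H^{k-1},\mathbb E^k$ with weight $x^k$. These are known from the Riemannian classification [14]:
$$\begin{aligned}S&=x+x^2+2x^3+6x^4+\cdots,\\ H&=x+x^2+9x^3+34x^4+\cdots,\\ E&=1+x+4x^2+11x^3+\cdots.\end{aligned}$$
Put
$$Q=\frac1{1-S},\qquad J(x,t)=1+t(Q-1),\qquad \Pi=\tfrac12\big(Q(x)^2+Q(x^2)\big).$$
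The series $Q$ counts sequences of letters $e_j$, each with a chart on its sphere. The series $J$ gives a non-empty sequence the extra weight $t$, and $\Pi$ counts unordered pairs of sequences. We give a type on $dS_d$ the weight $x^{d+1}t^\nu$.

For base time in cases I–III, use reversal to put $\tau$ to the left of $e^*$. The $e_j$ then form three sequences: before $\tau$, between $\tau$ and $e$, and after $e$. Lemma 1 gives three rules.

- The time $\tau$ has a spatial left neighbour exactly when the first sequence is non-empty.
- It has a spatial right neighbour exactly when the second sequence is non-empty or a copy of $e$ precedes $e^*$.
- The third sequence must be non-empty when $e^*$ is the last copy of $e$.

In case IV there is just an unordered pair of sequences, one on each side of $\tau$. Listing the contributions in the order I, II with $\varepsilon=1$, II with $\varepsilon=-1$, III and IV, we get
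$$D=J^2H(Q-1)+x^2EJ^2Q+tx^2EJQ(Q-1)+tx^3EJQ^2+\tfrac{x^2}2\big(J(x,t)^2+J(x^2,t^2)\big).$$

The lowest term of $D$ is $3x^2$. It represents the single chart on $dS_1$, so $2x^2$ must be subtracted.

Let $C$ count all types. A chart with fibre time consists of a de Sitter chart and an unordered pair of sequences, not both empty. Such charts contribute $(\Pi-1)C$. Hence
$$C(x,t)=\frac{D-2x^2}{2-\Pi}.\tag{7.1}$$
This completes the proof of (a). ∎

For low dimensions, $Q=1+x+2x^2+5x^3+15x^4+\cdots$ and $\Pi=1+x+3x^2+7x^3+\cdots$. Therefore
$$D-2x^2=x^2+(5+7t)x^3+(23+27t+5t^2)x^4+(94+118t+26t^2)x^5+\cdots,$$
$$C=x^2+(6+7t)x^3+(32+34t+5t^2)x^4+(151+173t+31t^2)x^5+\cdots.$$

There are thus 13, 71 and 355 types for $d=2,3,4$. These numbers count charts, so different ranges for the same $A$ are distinguished. We have not matched the first two entry by entry with the lists in [6, 7].

The $x^5$ terms of the summands of $D$ and of $(\Pi-1)C$ give the rows of Table 1. Since $t^2$ first appears at $x^4$, patches that are not causally convex first occur in three dimensions.
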